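\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\ci}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\fn}{\preceq}
\newcommand{\Val}{\mathbf{Val}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\Grp}{\mathsf{Grp}}
\newcommand{\Even}{\mathsf{Even}}
\newcommand{\Odd}{\mathsf{Odd}}
\newcommand{\Van}{\mathsf{Van}}
\newcommand{\sw}{\mathsf{sw}}
\newcommand{\tw}{\mathrm{tw}}
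\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The Expressive Power of Conditional Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Assertions about \emph{conditional independence} name sets of variables, and
never mention a value or a probability. We determine what they can express when
auxiliary variables are allowed. A class of finite distributions is the
projection of the models of finitely many conditional independence statements if
and only if it is closed under relabeling and independent products, and is a
recursively enumerable union of semialgebraic sets. We obtain matching
characterizations for bags, for relations with embedded join dependencies, and
for the independence formulas of the bunched logic DIBI. The key step is a parity
argument that lets independence statements single out one value of a variable.
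As an application, we refute Mat\'u\v{s}'s 1999 conjecture that every discrete
conditional independence structure is realized by a distribution with rational
probabilities.
\end{abstract}

\section{Introduction}\label{sec:intro}

Conditional independence (CI) has been treated as a logical notion since the
1970s, in statistics~\cite{dawid}, in database theory~\cite{fagin77}, and later
in artificial intelligence~\cite{pearlpaz}. It has now become an ingredient of
program verification, where separation logics use independence and conditioning
to reason about randomized and secure computation~\cite{psl,dibi,lilac,violet}.

Assertions about independence are \emph{qualitative}. The bunched logic DIBI of
Bao, Docherty, Hsu and Silva~\cite{dibi} is a clear example. Its basic atoms only
track the variables that a kernel reads and describes, and this is why a single
formula can express both CI for distributions and join dependency for relations.
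Such a formula seems unable to say that two variables have the same distribution,
or that an event has probability $1/2$. However, specifications may use
\emph{ghost} variables, and statistical models may use latent ones. What can CI
express with their help?

Three restrictions are easy to see. Independence is blind to the names of values.
It is preserved when two experiments are run side by side. And the models of
finitely many statements can be listed by an algorithm. Earlier work shows that
the language is nevertheless strong, since its implication problem is undecidable
for relations~\cite{herrmann} and for distributions~\cite{li23,ky}. Those proofs
encode particular problems about groups and semigroups, and do not tell us which
properties of a general distribution can be stated. Li obtained broader
definability results by extending the language, either with a bound on the number
of values of a variable~\cite{li22} or with alternating quantifiers~\cite{lifo}.

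In this paper, we prove that \emph{the three restrictions are the only ones}.
Every enumerable class of distributions that is closed under relabeling and
products is defined by a finite conjunction of CI statements with ghost
variables. This is an analogue for CI of the theorems of Higman~\cite{higman} and
Matiyasevich~\cite{matiyasevich}: a small finitary language defines everything
that computability permits. One construction proves the theorem for real
probabilities, for bags, and for relations.

Then, we apply the theorem to the implication problem. After classifying the CI
structures on four variables, Mat\'u\v{s}~\cite{matus4} conjectured that every CI
structure of a finite distribution is also the CI structure of one with rational
probabilities. We show that this is false. In fact, the CI implications that hold
over a field of probabilities determine which polynomial systems are solvable in
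that field.

We proceed as follows. Section~\ref{sec:overview} explains the main ideas, and
Section~\ref{sec:language} states the main theorem. The proof occupies
Sections~\ref{sec:equality} and~\ref{sec:computation}. Section~\ref{sec:dibi}
treats DIBI and other assertion languages, and Section~\ref{sec:implication}
treats the implication problem. Three lemmas are proved in the Appendix.

\section{Overview of the contributions}\label{sec:overview}

\paragraph*{Finding a value by parity}
A CI statement speaks about all values of its conditioning variables at once. To
simulate a conditional, we need the opposite kind of assertion:
\begin{equation}\label{eq:van}
  \text{for \emph{some} value $s$ of $S$, $N$ is constant on } \{S=s\}.
\end{equation}
Our main new idea is that \eqref{eq:van} is definable. The Fano and non-Fano
configurations force the number of values of a variable to be a power of two and
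to be odd, respectively. We impose the second configuration on a ghost $K$, and
the first on $K$ \emph{conditioned on} a function $R$ of $K$. The values of $K$
are then partitioned into blocks whose sizes are powers of two and add up to an
odd number. Some block must be a singleton. By using $K$ as the key of a one-time
pad, we pass the resulting constancy on to $N$.

\paragraph*{From values to equality}
With \eqref{eq:van}, a variable $S$ can act as a \emph{switch}, and a ghost $W$
can copy $X$ at one value of $S$ and $Y$ at another. If $W$ is independent of
$S$, then $X$ and $Y$ have the same distribution, up to renaming values. The
difficulty is to make the renamings for many such comparisons agree. We do this
with a cube of switches, along whose edges the names cannot change.

\paragraph*{From equality to computation}
Once values can be compared, ghosts can describe a finite algebra satisfying
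given equations. For suitable equations, every such algebra is a product of
algebras that each encode a computation. One more CI statement makes the
distribution split along this product. In each factor, the computation prints
polynomial equations, and the probabilities must solve them.

\paragraph*{Relations and distributions}
Almost all of the soundness argument looks only at supports. This is why it
covers both of the models studied in~\cite{dibi}.

\section{The Language of Conditional Independence}\label{sec:language}

\subsection{Syntax and semantics}

Fix a countably infinite set $\Val$ of values, closed under pairing. A \emph{row}
over a finite set $\VV$ of variables is a function $\VV\to\Val$. We write $XY$ for
the union of sets of variables, and identify a variable with its singleton.

\begin{definition}[States]
Let $F$ be a subfield of $\RR$. An \emph{$F$-distribution} is a finitely supported
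probability distribution on rows, with probabilities in $F$. A \emph{relation} is
a finite non-empty set of rows. These are the \emph{states} of the probabilistic
model $\DD_F$ and of the relational model $\PP$, respectively.
\end{definition}

The rows of a distribution are those in its support, and the values of a variable
are those that it takes in some row. Normalizing multiplicities turns a bag into
a $\QQ$-distribution, so $\DD_\QQ$ is the model of bags. A state $\nu$
\emph{extends} a state $\mu$ on fewer variables if $\mu$ is the projection
(marginal) of $\nu$.

\begin{definition}[Statements]
A \emph{statement} has the form $X\ci Y\mid Z$, where $X,Y,Z\subseteq\VV$. It holds
in a distribution if
\begin{multline*}
  \Pr[X{=}x,\,Y{=}y,\,Z{=}z]\cdot\Pr[Z{=}z]\\
  =\Pr[X{=}x,\,Z{=}z]\cdot\Pr[Y{=}y,\,Z{=}z]
\end{multline*}
for all $x,y,z$. It holds in a relation if, for any two rows that agree on $Z$,
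some row agrees with the first on $XZ$ and with the second on $YZ$.
\end{definition}

The relational notion is embedded multivalued dependency, the embedded form of a
binary join dependency. We omit $Z$ when it is empty, and write $X\fn Y$ for
$X\ci X\mid Y$. In both models, $X\fn Y$ says that $X$ is a function of $Y$. For
now $X,Y,Z$ may overlap; Section~\ref{sec:dibi} treats disjoint sets. We will often
use the fact that \emph{a statement that holds in a distribution also holds in
its support}.

\subsection{Definable and enumerable classes}

Fix \emph{visible} variables $X_1,\dots,X_n$. All other variables are
\emph{ghosts}.

\begin{definition}[Definability]
For a finite set $\Sigma$ of statements and a model $M$, let $\sem{\Sigma}_M$ be
the class of states on the visible variables that have an extension in $M$
satisfying $\Sigma$. Such an extension is a \emph{witness}. Classes of this form
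are \emph{definable} in $M$.
\end{definition}

Two states are \emph{isomorphic} if one arises from the other by renaming the
values of each variable injectively. The \emph{product} of two states chooses a
row from each, independently, and pairs the two values of every variable. For
relations, all pairs of rows are chosen. The empty product is a state with one
row. The class \emph{generated} by some states consists of the isomorphic copies
of their finite products, including the empty one.

\begin{definition}[Enumerability]
A \emph{description} is a pair $(\Omega,E)$. Here $\Omega$ is a relation on the
visible variables, and $E$ is a finite system of polynomial equations and strict
inequalities with integer coefficients, in unknowns $(p_\omega)_{\omega\in\Omega}$
and possibly others. It \emph{describes} the $F$-distributions with support
$\Omega$ whose probabilities extend to a solution of $E$ in $F$.

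A class of $F$-distributions is \emph{enumerable} if, up to isomorphism, it
consists of those described by a recursively enumerable (r.e.) family of
descriptions. A class of relations is enumerable if it is r.e.\ up to isomorphism.
\end{definition}

Over $\QQ$, this is ordinary recursive enumerability. Over $\RR$, by quantifier
elimination, it means an r.e.\ union of semialgebraic sets defined over $\QQ$.

\begin{theorem}[Definability]\label{thm:main}
In each of the models $\DD_F$ and $\PP$, a class of states is definable if and
only if it is enumerable and closed under isomorphism and finite products.
\end{theorem}

\begin{example}
The following classes are definable in $\DD_\RR$.
\begin{itemize}
\item The distributions with $H(X_1)>H(X_2)$, together with the one-row states.
Entropy is additive under products, and for each support the strict inequality
defines an effectively open set.
\item The class generated by the outputs of any program that, on each input,
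yields a finite rational distribution computable from that input.
\item The class generated by the state in which $X_1=X_2$ is a coin of bias
$1/\sqrt2$.
\end{itemize}
\end{example}

We will prove a uniform version, in which the same statements serve for all
models.

\begin{theorem}[Uniform definability]\label{thm:uniform}
From an algorithm that enumerates descriptions, one can compute a finite set
$\Sigma$ of statements with the following properties.
\begin{enumerate}
\item For every $F$, the class $\sem{\Sigma}_{\DD_F}$ is generated by the
$F$-distributions described.
\item If every listed description has the form $(\Omega,\emptyset)$, then
$\sem{\Sigma}_\PP$ is generated by these relations $\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:uniform}]
Sufficiency is immediate. For necessity, note that statements are preserved by
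isomorphisms and products, and that projection commutes with products. To
enumerate $\sem{\Sigma}_\PP$, list all relations, keep those satisfying $\Sigma$,
and project. To enumerate $\sem{\Sigma}_{\DD_F}$, list all possible supports of a
witness. For each, take positive unknowns for the probabilities of its rows,
write down the equations expressing $\Sigma$, and equate each $p_\omega$ with the
corresponding marginal.
\end{proof}

\section{Defining Equality}\label{sec:equality}

In this section, we show that statements can compare the values of different
variables. Each construction has a \emph{soundness} part, valid in all models,
and a \emph{completeness} part, which extends a given $F$-distribution to another
$F$-distribution. Every use of a construction has its own fresh ghosts. Hence the
extensions can be made one after another without interfering.

\subsection{Counting with groups}\label{sec:groups}

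Let $G_1$ be a variable and $Z$ a set of variables. Take ghosts $G_2$, $G_3$,
$G_{12}$, $G_{13}$, $G_{23}$ and $G$, and read $G_{kj}$ as $G_{jk}$. Let
$\Grp(G_1\mid Z)$ consist of the following statements, for all
$\{i,j,k\}=\{1,2,3\}$:
\begin{align*}
  G_i&\ci G_jG_k\mid Z, & G&\ci G_jG_k\mid Z,\\
  G_i&\fn G\,G_jG_kZ,   & G_{jk}&\fn G_jG_kZ,\\
  G&\fn G_iG_{jk}Z,     & G_{jk}&\fn G_i\,G\,Z.
\end{align*}
The intended reading is $G_{jk}=G_j+G_k$ and $G=G_1+G_2+G_3$. We define
\begin{align*}
  \Even(G_1\mid Z)&:=\Grp(G_1\mid Z)\cup\{G_{23}\fn G_{12}G_{13}Z\},\\
  \Odd(G_1)&:=\Grp(G_1\mid\emptyset)\cup\{G_1\fn G_{12}G_{13}G_{23}\}.
\end{align*}
These are the Fano and non-Fano configurations. The next lemma is a conditional
form of a known fact~\cite{matuspart,dfz}.

\begin{lemma}\label{lem:group}
\begin{enumerate}
\item In a state satisfying $\Even(G_1\mid Z)$, the number of values of $G_1$ on
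each non-empty event $\{Z=z\}$ is a power of two, possibly $1$. In a state
satisfying $\Odd(G_1)$, the number of values of $G_1$ is odd.
\item An $F$-distribution in which $G_1$, given any value of $Z$, is uniform on a
set whose size is a power of two extends to one satisfying $\Even(G_1\mid Z)$. An
$F$-distribution in which $G_1$ is uniform on a set of odd size extends to one
satisfying $\Odd(G_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof sketch]
The statements of $\Grp$ force the intended reading, in a finite abelian group
depending on $z$. The additional statements say that $2x=0$ for all $x$, and that
$2x=0$ only for $x=0$, respectively. The full proof is in
Appendix~\ref{app:group}.
\end{proof}

\subsection{Switches}

For a set $N$ of variables and a variable $S$, take ghosts $R,K,C$, and let
$\Van(N,S)$ consist of
\begin{gather}
  R\fn K,\qquad \Odd(K),\qquad \Even(K\mid R),\label{eq:van1}\\
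  NS\fn KC,\qquad NS\ci C\mid R,\label{eq:van2}\\
  N\ci R\mid S.\label{eq:van3}
\end{gather}

\begin{lemma}[Vanishing]\label{lem:van}
Every state satisfying $\Van(N,S)$ has property~\eqref{eq:van}. Conversely, every
$F$-distribution with property~\eqref{eq:van} extends to one satisfying
$\Van(N,S)$.
\end{lemma}

\begin{proof}
For soundness, it suffices to consider a relation. Since $R\fn K$, the values of
$R$ partition the values of $K$. By Lemma~\ref{lem:group}, the blocks have sizes
that are powers of two, and the sum of these sizes is odd. So there is a value $r$
of $R$ such that $K$ is constant on $\{R=r\}$.

On this event, \eqref{eq:van2} says that $NS$ is both a function of $C$ and
independent of $C$. Hence $NS$ is constant there, say $N=a$ and $S=s$. Now take
any row with $S=s$. By~\eqref{eq:van3}, there is a row with the same value of $N$
and with $R=r$. So that value is $a$.

For completeness, let $N$ be constant on $\{S=s\}$. Choose $m\ge1$ such that $2^m$
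is at least $1/\Pr[S=s]$ and at least the number of values of $NS$. Encode those
values injectively as vectors in $\mathbb F_2^m$. Using fresh randomness, define
the ghosts as follows.
\begin{itemize}
\item If $S=s$, set $R=0$ with probability
\[
  \frac{1}{(2^m+1)\Pr[S=s]}\in F,
\]
and otherwise set $R=1$. If $S\ne s$, set $R=1$.
\item If $R=0$, set both $K$ and $C$ to a special symbol.
\item If $R=1$, draw $K$ uniformly from $\mathbb F_2^m$, and let $C$ be the sum of
$K$ and the code of $NS$.
\end{itemize}
Then $\Pr[R=0]=1/(2^m+1)$, so $K$ is uniform on $2^m+1$ values. Given $R$, it is
uniform on $1$ or $2^m$ values. Lemma~\ref{lem:group} provides the remaining ghosts
for~\eqref{eq:van1}. Both statements in~\eqref{eq:van2} hold when $R=0$, because
$NS$ is constant there, and they hold when $R=1$, because $C$ is a one-time pad
encryption. Finally, \eqref{eq:van3} holds because $R$ was drawn using only $S$.
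\end{proof}

We use this lemma to make dependencies conditional. Designate some variables as
\emph{switches}. A \emph{guard} $\gamma$ is a partial function from the switches
to $\{0,1\}$, and a \emph{guarded dependency} is an expression
$\gamma\Rightarrow X\fn Y$ with $X$ and $Y$ variables. A \emph{setting} chooses two
values $S^0,S^1$, not necessarily distinct, of every switch $S$. A row
\emph{meets} $\gamma$ if it gives each switch $S$ in the domain of $\gamma$ the
value $S^{\gamma(S)}$. The guarded dependency \emph{holds} under the setting if $X$
is a function of $Y$ on the rows that meet $\gamma$.

\begin{lemma}[Guards]\label{lem:guard}
For every finite set $\Theta$ of guarded dependencies, there is a finite set
$\Sigma_\Theta$ of statements such that:
\begin{enumerate}
\item every state satisfying $\Sigma_\Theta$ has a setting under which all of
$\Theta$ holds;
\item every $F$-distribution that has such a setting extends to one satisfying
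$\Sigma_\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $\theta=(\gamma\Rightarrow X\fn Y)$ in $\Theta$ and each $S$ in the domain
of $\gamma$, take a ghost $N_{\theta,S}$. Assert that $X$ is a function of $Y$ and
these ghosts. For each switch $S$ and $b\in\{0,1\}$, assert $\Van(N^{S,b},S)$, where
$N^{S,b}$ is the set of those $N_{\theta,S}$ whose guard maps $S$ to $b$.

For (1), let $S^b$ be a value on which $N^{S,b}$ is constant, as given by
Lemma~\ref{lem:van}. All ghosts belonging to $\theta$ are constant on the rows
meeting its guard, so $X$ is a function of $Y$ there.

For (2), let $N_{\theta,S}$ be a special symbol if $S=S^{\gamma(S)}$, and a copy of
$X$ otherwise. In each row, either some ghost of $\theta$ reveals $X$, or the row
meets $\gamma$ and $Y$ determines $X$. Now apply Lemma~\ref{lem:van}.
\end{proof}

\subsection{Comparing variables}

Consider two further kinds of atoms, where $\bar X$ and $\bar Y$ are tuples of
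variables of equal length, with repetitions allowed:
\begin{itemize}
\item $\bar X\subseteq\bar Y$ says that every value of $\bar X$ is a value of
$\bar Y$;
\item $\bar X\approx\bar Y$ says that $\bar X$ and $\bar Y$ have the same
distribution or, in a relation, the same set of values.
\end{itemize}
These atoms are not invariant under isomorphism. Up to that unavoidable
difference, they can be eliminated.

\begin{proposition}[Elimination]\label{prop:elim}
Let $\Phi$ be a finite set of statements and of atoms of these two kinds, over
variables $\VV$. One can compute a finite set $\Sigma$ of statements such that:
\begin{enumerate}
\item the projection to $\VV$ of any state satisfying $\Sigma$ is isomorphic to a
state satisfying $\Phi$;
\item every $F$-distribution satisfying $\Phi$ extends to one satisfying $\Sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
We keep the statements of $\Phi$, and add ghosts in two layers.

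\emph{First layer.} For each atom $\bar X\approx\bar Y$, take a switch $T$ and a
tuple $\bar U$ of ghosts. Assert $T\ci\VV$ and $\bar U\ci T$. For each position
$j$, record the \emph{requests}
\[
  (T{=}0)\Rightarrow U_j=Y_j,\qquad (T{=}1)\Rightarrow U_j=X_j .
\]
For each atom $\bar X\subseteq\bar Y$, do the same, but take a second switch $T'$,
assert $T'\ci\VV T$, and use the guard $(T{=}1,T'{=}1)$ in the second request. The
requests are not statements; the second layer will enforce them. Let $\VV_1$
consist of $\VV$ and all first-layer ghosts.

\emph{Second layer.} List the variables of $\VV$ and of all the tuples $\bar U$ as
$D_1,\dots,D_q$. Take switches $S_1,\dots,S_q$ and one further ghost $W$. For each
$i$, assert $S_i\ci\VV_1S_1\cdots S_{i-1}$. Let $\delta_i$ be the guard that sets
$S_i$ to $1$ and every other $S_l$ to $0$. Let $\delta_{ij}$ be $\delta_i$ with the
condition on $S_j$ removed. Let $\Theta$ contain, for each $i$,
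\begin{equation}\label{eq:label}
  \delta_i\Rightarrow W\fn D_i,\qquad \delta_i\Rightarrow D_i\fn W,
\end{equation}
and, for each request $\gamma\Rightarrow D_i=D_j$ (note that $i\neq j$),
\begin{equation}\label{eq:edge}
  \gamma\cup\delta_{ij}\Rightarrow W\fn D_i,\qquad
  \gamma\cup\delta_{ji}\Rightarrow W\fn D_j .
\end{equation}
We complete $\Sigma$ by adding $\Sigma_\Theta$.

\emph{Soundness.} Fix a setting from Lemma~\ref{lem:guard}. By independence, every
row over $\VV_1$ occurs together with every combination of values of
$S_1,\dots,S_q$. So \eqref{eq:label} yields an injection $\lambda_i$, defined on
all values of $D_i$, such that $W=\lambda_i(D_i)$ on the rows meeting $\delta_i$.

Consider a request $\gamma\Rightarrow D_i=D_j$ and a row $\rho$ over $\VV_1$ that
meets $\gamma$. Extend $\rho$ to rows $\rho_{10},\rho_{11},\rho_{01}$, where
$\rho_{ab}$ has $S_i=S_i^a$, $S_j=S_j^b$, and $S_l=S_l^0$ for all other $l$. The
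first dependency in~\eqref{eq:edge} applies to $\rho_{10}$ and $\rho_{11}$, and the
second applies to $\rho_{11}$ and $\rho_{01}$. Therefore
\[
  \lambda_i(\rho(D_i))=\rho_{10}(W)=\rho_{11}(W)=\rho_{01}(W)=\lambda_j(\rho(D_j)).
\]
Thus all requests are literally true once each $D_i$ is renamed by $\lambda_i$.
Renaming preserves statements.

For an atom $\bar X\approx\bar Y$, we now have $\bar U=\bar Y$ on $\{T=T^0\}$ and
$\bar U=\bar X$ on $\{T=T^1\}$. Each of $\bar U,\bar X,\bar Y$ is independent of
$T$, so $\bar X\approx\bar U\approx\bar Y$. For an atom $\bar X\subseteq\bar Y$, we
get $\bar U\approx\bar Y$ in the same way. Every value of $\bar X$ occurs in a row
meeting $(T{=}1,T'{=}1)$, where $\bar U=\bar X$, so it is a value of $\bar Y$.

\emph{Completeness.} Let each $T$ be a fresh fair bit. For $\bar X\approx\bar Y$,
let $\bar U$ be $\bar Y$ if $T=0$, and $\bar X$ if $T=1$.

For $\bar X\subseteq\bar Y$, let $\alpha$ and $\beta$ be the distributions of
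$\bar X$ and $\bar Y$. Choose a rational $\varepsilon\in(0,1)$ with
$\varepsilon\alpha\le\beta$, and let $T'$ be a fresh bit with
$\Pr[T'=1]=\varepsilon$. Let $\bar U$ be $\bar Y$ if $T=0$, and $\bar X$ if
$T=T'=1$. In the remaining case, draw $\bar U$ from
$(\beta-\varepsilon\alpha)/(1-\varepsilon)$. For both kinds of atom,
$\bar U\ci T$ holds and the requests are true.

Let $S_1,\dots,S_q$ be fresh fair bits. Let $W$ be $D_i$ for the least $i$ with
$S_i=1$, and a constant if there is no such $i$. Under the setting $S^b=b$, the
dependencies~\eqref{eq:label} hold. So do those in~\eqref{eq:edge}: on either
guard, $W$ is one of $D_i$ and $D_j$, and these are equal. Apply
Lemma~\ref{lem:guard}.
\end{proof}

\section{Defining Computation}\label{sec:computation}

\subsection{Finite algebras}\label{sec:algebras}

We use algebras to hold computations. The \emph{switching operation} on a set is
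the operation $\sw(x,y,u,v)$ that returns $u$ if $x=y$, and $v$ otherwise. The next
lemma combines Fagin's theorem~\cite{fagin74} with McKenzie's translation of
universal sentences into equations~\cite{mckenzie}.

\begin{lemma}\label{lem:algebra}
Let $\CC$ be an isomorphism-closed class of finite algebras, of a finite signature
containing constants $\zero,\one$ that are distinct in every member. From an
\textup{NP} algorithm for $\CC$, one can compute a larger finite signature,
containing a symbol $\sw$, and a finite set $\Delta$ of equations with the
following properties. Call a finite model of $\Delta$ \emph{basic} if its reduct
is in $\CC$ and $\sw$ is the switching operation. Then:
\begin{enumerate}
\item every member of $\CC$ expands to a basic model;
\item every finite model of $\Delta$ is isomorphic to a finite, possibly empty,
product of basic models.
\end{enumerate}
\end{lemma}

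\begin{proof}[Proof sketch]
Fagin's theorem and Skolemization define $\CC$ by a universal sentence with extra
operations. Equations can force $\sw$ to be the switching operation in every
directly indecomposable factor, and there the sentence becomes an equation. See
Appendix~\ref{app:algebra} for the full proof.
\end{proof}

We now fix the signature $\zero,\one,v_1,\dots,v_n,\ell,r$, where each $v_j$ is
unary and $\ell,r$ are ternary. Consider algebras $A$ in which $\zero\ne\one$ and
$\ell,r$ take only the values $\zero,\one$. A distribution $\mu$ with support $A$
is \emph{balanced} if, for every $a\in A$,
\[
  \mu^2\{(b,c):\ell(a,b,c)=\one\}=\mu^2\{(b,c):r(a,b,c)=\one\}.
\]
The \emph{image} of $A$ is the relation $\{(v_1(a),\dots,v_n(a)):a\in A\}$ on the
visible variables. The image of $(A,\mu)$ is the distribution of this tuple when
$a$ is drawn from $\mu$.

\begin{proposition}\label{prop:images}
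From an \textup{NP} algorithm for an isomorphism-closed class $\CC$ of such
algebras, one can compute a finite set $\Sigma$ of statements such that:
\begin{enumerate}
\item $\sem{\Sigma}_{\DD_F}$ is generated by the images of the pairs $(A,\mu)$
with $A\in\CC$ and $\mu$ balanced with probabilities in $F$;
\item $\sem{\Sigma}_\PP$ is contained in the class generated by the images of the
members of $\CC$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\Delta$ from Lemma~\ref{lem:algebra}. Choose $k$ at least as large as every
arity, and such that $\Delta$ uses only $x_1,\dots,x_k$. Take a finite set of terms
in $x_1,\dots,x_k$ that is closed under subterms and contains every $x_i$, both
sides of each equation of $\Delta$, and $f(x_1,\dots,x_m)$ for every symbol $f$ of
arity $m$. Introduce a variable $V_t$ for each of these terms $t$. Write $U_i$ for
$V_{x_i}$ and $V_f$ for $V_{f(x_1,\dots,x_m)}$, and let the visible variable $X_j$
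be $V_{v_j}$. Let $\Phi$ consist of:
\begin{itemize}
\item[(a)] $U_i\ci U_1\cdots U_{i-1}$ and $U_i\approx U_1$, for all $i$;
\item[(b)] $V_f\fn U_1\cdots U_m$ and $V_f\subseteq U_1$, for each symbol $f$ of
arity $m$;
\item[(c)] $(V_{t_1},\dots,V_{t_m},V_t)\subseteq(U_1,\dots,U_m,V_f)$, for each
chosen term $t=f(t_1,\dots,t_m)$;
\item[(d)] $(V_t,V_{t'})\subseteq(U_1,U_1)$, for each equation $t=t'$ of $\Delta$;
\item[(e)] $V_{\sw}\ci U_1U_2$;
\item[(f)] $(U_1,V_\ell)\approx(U_1,V_r)$.
\end{itemize}
Let $\Sigma$ be obtained from $\Phi$ by Proposition~\ref{prop:elim}.

\emph{Completeness.} Given $A\in\CC$ and a balanced $\mu$, expand $A$ to a basic
model. Draw $U_1,\dots,U_k$ independently from $\mu$, and let
$V_t=t(U_1,\dots,U_k)$. Items (a)--(d) hold because $\mu$ has full support. Item
(e) holds because, given $U_1$ and $U_2$, the variable $V_{\sw}$ is one of
$U_3,U_4$ and so has distribution $\mu$. Item (f) holds because $\mu$ is balanced.
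So the image of $(A,\mu)$ is in $\sem{\Sigma}_{\DD_F}$, which is closed under
isomorphism and products.

\emph{Soundness.} By Proposition~\ref{prop:elim}, it suffices to consider a state
satisfying $\Phi$. Let $A$ be the set of values of $U_1$. By (a), the tuple
$(U_1,\dots,U_k)$ takes every value in $A^k$. By (b), each $V_f$ defines an
operation on $A$. By (c) and induction on $t$, we have $V_t=t(U_1,\dots,U_k)$ in
every row. By (d), the algebra $A$ satisfies $\Delta$. Hence we may write
$A=A_1\times\dots\times A_d$ with each $A_i$ basic. The $v_j$ act coordinatewise,
so the visible rows form the product of the images of the $A_i$. This proves (2).

Suppose now that the state is an $F$-distribution. By (a), the $U_i$ are
independent and have a common distribution $\mu$. Write $\mu_I$ for its marginal
on the coordinates $I\subseteq\{1,\dots,d\}$. Each $A_i$ has at least two elements,
so for every $I$ there are $a,b\in A$ that agree exactly on $I$. Given $U_1=a$ and
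$U_2=b$, the variable $V_{\sw}$ copies $U_3$ on $I$ and $U_4$ elsewhere. Its
conditional distribution is therefore $\mu_I\times\mu_{I^c}$. By (e), this does not
depend on $I$, and for $I=\{1,\dots,d\}$ it is $\mu$. It follows that
$\mu=\mu_1\times\dots\times\mu_d$.

Each $\mu_i$ has full support and probabilities in $F$. Projecting (f) to the
$i$th coordinate shows that $\mu_i$ is balanced. The visible distribution is the
product of the images of the $(A_i,\mu_i)$, which proves (1).
\end{proof}

\subsection{Proof of the main theorem}

It remains to choose $\CC$ so that balance expresses the listed descriptions.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
We may assume that the algorithm prints descriptions in the following normal form.
The unknowns $z_1,z_2,\dots$ range over the \emph{positive} elements of $F$, with
$z_1=1$. Each $p_\omega$ is one of them, say $z_{h(\omega)}$. Each constraint is
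either $z_a+z_b=z_c$ with $a\ne b$, or $z_az_b=z_c$.

To reach this form, write each auxiliary unknown as a difference of positive ones,
and replace each inequality $P>0$ by $P=z$ for a new $z$. Then move negative terms
across each equation, add $1$ to both sides, and name every subexpression by a new
unknown, using $z_az_1=z_b$ to make copies. These steps do not depend on $F$.

Suppose that the algorithm finishes printing $(\Omega,E)$ at step $t$. Then there
are at most $t$ unknowns, and $|\Omega|+|E|\le t$. We build an algebra $A_t$ on the
set $\Omega\times H$, where $H=\{1,\dots,t+1\}$. Let $\zero,\one$ be its first two
elements. Let $v_j(\omega,h)=(\omega',1)$, where $\omega'$ is the first row of
$\Omega$ that agrees with $\omega$ on $X_j$. The image of $A_t$ is then isomorphic
to $\Omega$.

Write $[h]=\Omega\times\{h\}$ and $[\omega]=\{\omega\}\times H$. To each constraint
and each $\omega\in\Omega$, associate two subsets of $A_t\times A_t$:
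\[
\begin{array}{l|l|l}
 & \text{left} & \text{right}\\\hline
 z_a+z_b=z_c & ([a]\cup[b])\times A_t & [c]\times A_t\\
 z_az_b=z_c  & [a]\times[b]           & [c]\times[1]\\
 \omega      & [\omega]\times[1]      & [h(\omega)]\times A_t
\end{array}
\]
There are at most $t$ such pairs. For the $i$th element $x$ of $A_t$, let
$\ell(x,\cdot,\cdot)$ and $r(x,\cdot,\cdot)$ be the indicator functions of the two
sets in the $i$th pair. For the remaining elements $x$, let both be constantly
$\zero$.

Let $\mu$ have support $A_t$, and put $z_h=\mu[h]/\mu[1]$. By the table, $\mu$ is
balanced exactly when $z$ solves $E$ and $\mu[\omega]=z_{h(\omega)}$ for all
$\omega$. So the image of a balanced $(A_t,\mu)$ with probabilities in $F$ is
isomorphic to a distribution described by $(\Omega,E)$.

Conversely, let $p$ be described by $(\Omega,E)$, with solution $z$, and set
$z_h=1$ for unused $h\in H$. Then
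\[
  \mu(\omega,h)=\frac{p_\omega\,z_h}{\sum_{h'\in H}z_{h'}}
\]
is balanced, has probabilities in $F$, and has image isomorphic to $p$.

Let $\CC$ consist of the isomorphic copies of the algebras $A_t$. This class is in
NP: given $A$, guess $t\le|A|$, run the algorithm for $t$ steps, build $A_t$, and
guess an isomorphism. Proposition~\ref{prop:images} now gives (1), and one
inclusion of (2). For the other inclusion, note that $(\Omega,\emptyset)$ describes
the uniform distribution on $\Omega$. The support of a witness for that
distribution is a relational witness for $\Omega$.
\end{proof}

\section{Application: Assertion Languages}\label{sec:dibi}

\subsection{The independence formulas of DIBI}\label{sec:twins}

Call $X\ci Y\mid Z$ \emph{disjoint} if $X,Y,Z$ are pairwise disjoint. By
\cite[Section~V and its appendices]{dibi}, such a statement is expressed in both
kernel models by the DIBI formula $[Z]\fatsemi([X]\ast[Y])$. Conjunctions of these
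formulas satisfy one more closure condition.

\begin{definition}[Splitting]
A \emph{splitting} of a state is obtained as follows. For each variable $V$ and
each value $x$, choose a non-empty finite set of new values, with disjoint sets
for different $x$. In $\DD_F$, also choose an $F$-valued distribution with that
support. Then replace every entry of a row by one of its new values,
independently. In $\PP$, take all combinations of new values.
\end{definition}

Isomorphisms are splittings. Given $\Sigma$, replace each variable $V$ by three
\emph{twins} $V^1,V^2,V^3$, and let the $X_j^1$ be the visible variables. Let
$\Sigma^\tw$ contain the following disjoint statements:
\begin{itemize}
\item $X^1\ci Y^2\mid Z^3$, for each $X\ci Y\mid Z$ in $\Sigma$;
\item $V^a\ci O\mid V^b$, for each $V$ and $a\ne b$, where $O$ is the set of all
the new variables other than $V^a$ and $V^b$.
\end{itemize}

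\begin{lemma}\label{lem:twins}
In every model, a class defined by disjoint statements is closed under splitting,
and $\sem{\Sigma^\tw}$ consists of the splittings of the members of
$\sem{\Sigma}$.
\end{lemma}

\begin{proof}[Proof sketch]
The three twins of $V$ have a common part $V^*$, and each twin is $V^*$ together
with private noise. The variables $V^*$ satisfy $\Sigma$. Details are in
Appendix~\ref{app:twins}.
\end{proof}

\begin{theorem}\label{thm:dibi}
In each of the models $\DD_F$ and $\PP$, a class is definable by a conjunction of
formulas $[Z]\fatsemi([X]\ast[Y])$ with $X,Y,Z$ disjoint if and only if it is
enumerable and closed under finite products and splitting.
\end{theorem}

\begin{proof}
Necessity follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:twins}. For
sufficiency, Theorem~\ref{thm:main} gives a set $\Sigma$ defining the class, and
then $\Sigma^\tw$ defines it too.
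\end{proof}

\subsection{Other variants}

First, closure under products disappears as soon as one ghost is known to be a
bit.

\begin{corollary}\label{cor:bit}
In each model, for every enumerable isomorphism-closed class $\KK$ there are a
finite set $\Sigma$ and a ghost $B$ such that $\KK$ consists of the states having
a witness in which $B$ takes exactly two values.
\end{corollary}

\begin{proof}
Add an independent fair bit $B$ to each member of $\KK$ (in $\PP$, add both values
to each row). These states form an enumerable family, so the class that they
generate is definable by Theorem~\ref{thm:uniform}. In a product of $d$ of them,
$B$ takes $2^d$ values. Hence $B$ takes two values exactly when $d=1$.
\end{proof}

Second, conditioning can be traded for ghosts. The proof is the usual
representation of a kernel by a random function table.

\begin{proposition}\label{prop:marginal}
Theorem~\ref{thm:uniform} holds with only statements of the forms $X\ci Y$ and
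$X\fn Y$.
\end{proposition}

\begin{proof}
Replace each $X\ci Y\mid Z$ by $N\ci Z$, $N'\ci NZ$, $X\fn NZ$ and $Y\fn N'Z$, with
ghosts $N,N'$. These imply the original statement, since $N$ and $N'$ are
independent given $Z$.

Conversely, assume $X\ci Y\mid Z$. Let $N$ be a table with one entry for each value
$z$ of $Z$. The entry at the actual value of $Z$ is $X$, and the entry at any other
$z$ is drawn afresh from the distribution of $X$ given $Z=z$. (In $\PP$, take all
values that $X$ has on $\{Z=z\}$.) Define $N'$ from $Y$ in the same way. Given any
value of $Z$, the entries of both tables are mutually independent, and their
distributions do not depend on that value. So the four statements hold.
\end{proof}

Third, small witnesses correspond to efficient verification.

\begin{theorem}\label{thm:np}
Let $\KK$ be a class of relations closed under isomorphism and finite products.
Then $\KK$ is in \textup{NP} if and only if it is defined by some $\Sigma$ such that
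every $\Omega\in\KK$ has a witness with polynomially many rows in $|\Omega|$.
\end{theorem}

\begin{proof}
Small witnesses can be guessed and checked. Conversely, for $\Omega\in\KK$ take the
algebra $A$ on $\Omega\times\{1,2\}$ with $\zero,\one,v_j$ as in the proof of
Theorem~\ref{thm:uniform}, and with $\ell,r$ constantly $\zero$. The copies of these
algebras form a class in NP, and the uniform distribution on $A$ is balanced. So
the set $\Sigma$ from Proposition~\ref{prop:images} defines $\KK$.

Consider the witness that we constructed from the uniform distribution on $A$.
Every row over the variables $V_t$ has probability at least $|A|^{-k}$, so we may
take $\varepsilon=|A|^{-k}/2$ in Proposition~\ref{prop:elim}. Each value of a switch
then has probability at least $\varepsilon$, and $2^m$ in Lemma~\ref{lem:van} can be
chosen polynomial in $|A|$. Thus each of the constantly many variables has
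polynomially many values.
\end{proof}

\section{Application: The Implication Problem}\label{sec:implication}

\subsection{Rational probabilities do not suffice}

Write $\Sigma\models_F\sigma$ if every $F$-distribution that satisfies $\Sigma$ also
satisfies $\sigma$. The \emph{CI structure} of a distribution is the set of
disjoint statements that hold in it. Let $\Omega_2$ be the relation
$\{(0,0),(1,1)\}$ on $X_1,X_2$.

\begin{theorem}\label{thm:fields}
From a finite system $E$ of polynomial equations and strict inequalities with
integer coefficients, one can compute a finite set $\Sigma_E$ of disjoint
statements such that, for every subfield $F$ of $\RR$,
\[
  \Sigma_E\models_F X_1\ci X_2\quad\text{iff}\quad E\text{ has no solution in }F.
\]
Consequently, two subfields of $\RR$ validate the same CI implications if and only
if the same systems are solvable in them.
\end{theorem}

\begin{proof}
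Apply Theorem~\ref{thm:uniform} to the single description $(\Omega_2,E)$, with the
unknowns of $E$ distinct from the $p_\omega$. Let $\Sigma_E$ be the twin version of
the result.

If $E$ has no solution in $F$, nothing is described. By Lemma~\ref{lem:twins}, the
visible part of any $F$-distribution satisfying $\Sigma_E$ is a splitting of a
one-row state, and so satisfies $X_1\ci X_2$. If $E$ has a solution, then the
uniform distribution on $\Omega_2$ has a witness, and it violates $X_1\ci X_2$.

This also gives one direction of the last claim. For the other, fix the support of
a counterexample to an implication, one instance of the failing equation, and the
sign with which it fails. The counterexamples with these data are the solutions of
a system of the stated form.
\end{proof}

\begin{corollary}\label{cor:matus}
There is a finite distribution whose CI structure is not the CI structure of any
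finite distribution with rational probabilities. Moreover, some CI implication
holds for all bags but fails for real distributions.
\end{corollary}

\begin{proof}
Let $E$ be $y^2=2$. Some real distribution satisfies $\Sigma_E$ and violates
$X_1\ci X_2$, but no rational distribution does both.
\end{proof}

This refutes the conjecture of~\cite{matus4}. The same argument works for any real
algebraic number $\alpha$, by taking for $E$ its minimal polynomial and an
isolating interval. The resulting implication holds over $F$ exactly when
$\alpha\notin F$.

\subsection{Undecidability}

Given a Turing machine, enumerate $(\Omega_2,\emptyset)$ if it halts, and nothing
otherwise. The statements from Theorem~\ref{thm:uniform} imply $X_1\ci X_2$ exactly
when the machine does not halt. This recovers, in one argument, the known
undecidability of implication for finite relations~\cite{herrmann} and for
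distributions~\cite{li23,ky}. By Proposition~\ref{prop:marginal}, finite
implication is undecidable already for functional dependencies with independence
atoms, the relational class considered in~\cite{hkl}.

The definability theorem gives more: the statements can be fixed in advance.

\begin{theorem}\label{thm:fixed}
There is a single finite set $\Sigma$ of disjoint statements, with two visible
variables, such that in each model it is undecidable whether a given relation or
rational distribution belongs to $\sem{\Sigma}$. In $\PP$, $\DD_\QQ$ and $\DD_\RR$,
no computable function of the visible state bounds the number of rows needed for
a witness.
\end{theorem}

\begin{proof}
Let $J$ be an undecidable r.e.\ set of primes, and let
$\Omega_p=\{(a,a):0\le a<p\}$. Apply Theorem~\ref{thm:uniform} to the descriptions
$(\Omega_p,\emptyset)$ for $p\in J$, and take the twin version.

For a prime $p$, consider $\Omega_p$, or the uniform distribution on it. If
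$p\in J$, this state has a witness. Conversely, suppose that it has one. Then it is
a splitting of a product of generators. No value is properly split, since each of
$X_1,X_2$ determines the other. So $p$ is a product of members of $J$, and hence
$p\in J$.

A computable bound on witnesses would let us decide membership, by exhaustive
search in $\PP$ and by the decidability of the real field in $\DD_\RR$. Membership
of these states is the same in $\DD_\QQ$ as in $\DD_\RR$, so a bound for $\DD_\QQ$
would also be a bound for them in $\DD_\RR$.
\end{proof}

By contrast, for causal networks with finite visible alphabets, the latent
alphabets can always be bounded, and the set of visible distributions is
semialgebraic~\cite{rgw}.

\section{Related Work}\label{sec:related}

\paragraph*{Definability with independence}
The closest results are Li's. In~\cite{li22}, a bound on the cardinality of one
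variable is used to obtain switches and to encode tilings. In~\cite{lifo},
first-order logic over independence is shown to define equality in distribution
and to interpret arithmetic. We follow these papers in comparing distributions by
mixing them with a selector. Lemma~\ref{lem:van} is what allows us to do without
cardinality bounds and universal quantifiers. In probabilistic team semantics,
marginal identity is definable from independence, and independence can express
real arithmetic~\cite{facets,hkvv}. There, equality and the first-order
connectives are available from the start. We are not aware of an earlier
characterization of the classes defined by CI statements alone.

\paragraph*{Groups and matroids}
Recovering an abelian group from functional and independence constraints is a
classical technique, used for undecidability in~\cite{herrmann,li23}. The
cardinality restrictions imposed by the Fano and non-Fano configurations are due
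to Mat\'u\v{s}~\cite{matuspart}, and to Dougherty, Freiling and Zeger~\cite{dfz}.
They were used there to show that the two configurations cannot share a
non-trivial alphabet. We impose one of them conditionally, so that both can hold,
and use their conflict to find a value. Reducing overlapping statements to
disjoint ones by duplicating variables also appears in~\cite{li23}.

\paragraph*{Database dependencies}
Functional and inclusion dependencies have long been used to encode
algebras~\cite{mitchell,cv}, and items (a)--(d) in the proof of
Proposition~\ref{prop:images} follow that tradition. Makowsky and Vardi~\cite{mv}
characterize classes of dependencies by preservation properties, including closure
under products. Hannula~\cite{semiring} develops CI over semirings, which covers
relations, bags and distributions together.

\paragraph*{Rationality}
Boege~\cite{boege} proved universality theorems for Gaussian CI models, and showed
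that such models need not have rational points. In that setting a model has a fixed
finite dimension. In the discrete setting the alphabets are unbounded, so an
irrationality construction must exclude rational models of every size. To our
knowledge, the discrete conjecture had remained open.

\section{Discussion and Future Directions}\label{sec:conc}

We have characterized the properties of finite distributions, bags and relations
that CI statements can express with ghost variables. Two directions seem worth
pursuing.

\paragraph*{Few variables}
Our construction uses many ghosts, and we have made no attempt to economize. It
would be interesting to know the least number of variables on which a CI structure
requires irrational probabilities.

\paragraph*{Program logics}
Our results concern assertions, and do not give a complete program logic. They
also need ghosts with arbitrarily large finite domains, while the program
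variables in~\cite{dibi} are Boolean. Corollary~\ref{cor:bit} shows that a CI
assertion with one Boolean ghost can specify any enumerable class of states up to
the names of values. Program expressions do depend on those names. Finding the
smallest addition to the assertion language that yields relative completeness is a
natural next step.

\begin{thebibliography}{99}

\bibitem{dawid} A.~P. Dawid, ``Conditional independence in statistical theory,''
\emph{J. R. Stat. Soc. B}, vol.~41, 1979.

\bibitem{fagin77} R.~Fagin, ``Multivalued dependencies and a new normal form for
relational databases,'' \emph{ACM Trans. Database Syst.}, vol.~2, 1977.

\bibitem{pearlpaz} J.~Pearl and A.~Paz, ``Graphoids: A graph-based logic for
reasoning about relevance relations,'' UCLA technical report, 1985.

\bibitem{psl} G.~Barthe, J.~Hsu, and K.~Liao, ``A probabilistic separation
logic,'' in \emph{POPL}, 2020.

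\bibitem{dibi} J.~Bao, S.~Docherty, J.~Hsu, and A.~Silva, ``A bunched logic for
conditional independence,'' in \emph{LICS}, 2021.

\bibitem{lilac} J.~M. Li, A.~Ahmed, and S.~Holtzen, ``Lilac: A modal separation
logic for conditional probability,'' in \emph{PLDI}, 2023.

\bibitem{violet} F.~Ascari, E.~D'Osualdo, D.~Garg, and A.~Oliveira da Costa,
``Violet: A logical framework for information security via possibilistic
conditional independence,'' arXiv:2611.37046, 2026.

\bibitem{herrmann} C.~Herrmann, ``On the undecidability of implications between
embedded multivalued database dependencies,'' \emph{Inf. Comput.}, vol.~122, 1995;
corrigendum, vol.~204, 2006.

\bibitem{li23} C.~T. Li, ``Undecidability of network coding, conditional
information inequalities, and conditional independence implication,''
\emph{IEEE Trans. Inf. Theory}, vol.~69, 2023.

\bibitem{ky} L.~K\"uhne and G.~Yashfe, ``On entropic and almost multilinear
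representability of matroids,'' arXiv:2206.03465, 2022.

\bibitem{li22} C.~T. Li, ``The undecidability of conditional affine information
inequalities and conditional independence implication with a binary constraint,''
\emph{IEEE Trans. Inf. Theory}, vol.~68, 2022.

\bibitem{lifo} C.~T. Li, ``First-order theory of probabilistic independence and
single-letter characterizations of network capacity region,''
\emph{IEEE Trans. Inf. Theory}, vol.~69, 2023.

\bibitem{higman} G.~Higman, ``Subgroups of finitely presented groups,''
\emph{Proc. R. Soc. Lond. A}, vol.~262, 1961.

\bibitem{matiyasevich} Yu.~Matiyasevich, ``Enumerable sets are Diophantine,''
\emph{Soviet Math. Dokl.}, vol.~11, 1970.

\bibitem{matus4} F.~Mat\'u\v{s}, ``Conditional independences among four random
variables III: Final conclusion,'' \emph{Combin. Probab. Comput.}, vol.~8, 1999.

\bibitem{matuspart} F.~Mat\'u\v{s}, ``Matroid representations by partitions,''
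\emph{Discrete Math.}, vol.~203, 1999.

\bibitem{dfz} R.~Dougherty, C.~Freiling, and K.~Zeger, ``Unachievability of
network coding capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, 2006.

\bibitem{fagin74} R.~Fagin, ``Generalized first-order spectra and polynomial-time
recognizable sets,'' in \emph{Complexity of Computation}, SIAM--AMS Proc.,
vol.~7, 1974.

\bibitem{mckenzie} R.~McKenzie, ``On spectra, and the negative solution of the
decision problem for identities having a finite nontrivial model,''
\emph{J. Symb. Log.}, vol.~40, 1975.

\bibitem{hkl} M.~Hannula, J.~Kontinen, and S.~Link, ``On the interaction of
functional and inclusion dependencies with independence atoms,'' in
\emph{DASFAA}, 2018.

\bibitem{rgw} D.~Rosset, N.~Gisin, and E.~Wolfe, ``Universal bound on the
cardinality of local hidden variables in networks,'' \emph{Quantum Inf. Comput.},
vol.~18, 2018.

\bibitem{facets} M.~Hannula, \AA.~Hirvonen, J.~Kontinen, V.~Kulikov, and
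J.~Virtema, ``Facets of distribution identities in probabilistic team
semantics,'' in \emph{JELIA}, 2019.

\bibitem{hkvv} M.~Hannula, J.~Kontinen, J.~Van den Bussche, and J.~Virtema,
``Descriptive complexity of real computation and probabilistic independence
logic,'' in \emph{LICS}, 2020.

\bibitem{mitchell} J.~C. Mitchell, ``The implication problem for functional and
inclusion dependencies,'' \emph{Inf. Control}, vol.~56, 1983.

\bibitem{cv} A.~K. Chandra and M.~Y. Vardi, ``The implication problem for
functional and inclusion dependencies is undecidable,'' \emph{SIAM J. Comput.},
vol.~14, 1985.

\bibitem{mv} J.~A. Makowsky and M.~Y. Vardi, ``On the expressive power of data
dependencies,'' \emph{Acta Inform.}, vol.~23, 1986.

\bibitem{semiring} M.~Hannula, ``Conditional independence on semiring
relations,'' in \emph{ICDT}, 2024.

\bibitem{boege} T.~Boege, ``The Gaussian conditional independence inference
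problem,'' Ph.D. dissertation, OvGU Magdeburg, 2022.

\end{thebibliography}

\clearpage
\onecolumn
\appendix

\subsection{Section~\ref{sec:groups}, counting with groups: omitted proof}
\label{app:group}

\begin{proof}[Proof of Lemma~\ref{lem:group}]
(1) Pass to the support, and keep only the rows with $Z=z$. All the statements now
hold with $Z$ deleted. The triple $(G_1,G_2,G_3)$ takes every combination of
values, and the other four variables are functions of it. Let $\Gamma$ be the set
of values of $G$. For fixed values of $G_j$ and $G_k$, the map from $G_i$ to $G$ is
injective because $G_i\fn G\,G_jG_k$, and it is onto $\Gamma$ because
$G\ci G_jG_k$.

Fix a row, and let $0$ be its value of $G$. Fixing $G_j$ and $G_k$ as in this row
identifies the values of each $G_i$ with $\Gamma$. Then
$G=g(G_1,G_2,G_3)$ for an operation $g$ on $\Gamma$ that is bijective in each
argument and satisfies
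\[
  g(x,0,0)=g(0,x,0)=g(0,0,x)=x .
\]
Define $x+y=g(x,y,0)$. This operation is cancellative and has identity $0$.

For any fixed value of $G_i$, the variables $G$ and $G_{jk}$ determine each other,
and $G_{jk}$ depends only on $G_j$ and $G_k$. So whether two pairs of values of
$(G_j,G_k)$ give the same value of $G$ does not depend on the value of $G_i$. When
$G_3=0$, the pairs $(x,y)$ and $(x+y,0)$ give the same value. This yields the first
identity below, and the other two follow in the same way:
\[
  g(x,y,w)=g(x+y,0,w),\qquad
  g(x,y,w)=g(x,0,w)+y,\qquad
  g(x,y,w)=x+g(0,y,w).
\]
Putting $y=0$ in the third identity gives $g(x,0,w)=x+w$. The first two then give
$(x+y)+w=(x+w)+y$. Putting $x=0$ shows that $+$ is commutative, and associativity
follows:
\[
  (y+x)+w=(x+y)+w=(x+w)+y=y+(x+w).
\]
So $\Gamma$ is a finite abelian group and $G=G_1+G_2+G_3$. Moreover, $G_{jk}$ and
$G_j+G_k$ determine each other.

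Compare the rows where $(G_1,G_2,G_3)$ is $(0,0,0)$ and $(x,-x,-x)$. They agree on
$G_{12}$ and $G_{13}$, and they agree on $G_{23}$ exactly when $2x=0$. Under $\Even$
they must agree on $G_{23}$, so $2x=0$ for all $x$, and $|\Gamma|$ is a power of
two. Under $\Odd$, if $2x=0$ then they must agree on $G_1$, so $x=0$. Then $\Gamma$
has no element of order two, and $|\Gamma|$ is odd. In both cases $G_1$ has
$|\Gamma|$ values.

(2) On each event $\{Z=z\}$, identify the values of $G_1$ with a group
$\mathbb F_2^m$, or with a cyclic group of odd order, as appropriate. Draw $G_2$ and
$G_3$ uniformly and independently from this group, and define the other ghosts as
sums. All statements of $\Grp$ hold. In the first case, $G_{23}=G_{12}+G_{13}$. In
the second, $2G_1=G_{12}+G_{13}-G_{23}$, and doubling is injective.
\end{proof}

\subsection{Section~\ref{sec:algebras}, finite algebras: omitted proof}
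\label{app:algebra}

\begin{proof}[Proof of Lemma~\ref{lem:algebra}]
Fagin's theorem~\cite{fagin74} states that an isomorphism-closed class of finite
structures in NP is the class of finite models of an existential second-order
sentence. The sentence is computable from a nondeterministic machine with a
polynomial time bound. Take such a sentence for $\CC$. Replace each quantified
relation $Q(\bar x)$ by $f_Q(\bar x)=\one$ for a new operation $f_Q$, conjoin
$\zero\ne\one$, and Skolemize. We obtain a quantifier-free formula $\varphi$ in a
larger algebraic signature, such that $\CC$ is the class of reducts of the finite
models of $\forall\bar x\,\varphi$. We may assume that $\varphi$ uses only $\neg$
and $\wedge$.

Add the symbol $\sw$, and translate formulas into terms by
\[
  \tau_{t=t'}=\sw(t,t',\one,\zero),\qquad
  \tau_{\neg\psi}=\sw(\tau_\psi,\one,\zero,\one),\qquad
  \tau_{\psi\wedge\chi}=\sw(\tau_\psi,\one,\tau_\chi,\zero).
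\]
If $\sw$ is the switching operation and $\zero\ne\one$, then $\tau_\psi$ is $\one$
when $\psi$ is true and $\zero$ otherwise.

Abbreviate $\sw(x,y,u,v)$ by $u\cdot v$. Let $\Delta$ consist of
\begin{gather}
  \sw(x,x,u,v)=u,\qquad \sw(x,y,x,y)=y,\qquad \sw(\zero,\one,u,v)=v,\qquad
  \tau_\varphi=\one,\label{eq:d1}\\
  u\cdot u=u,\qquad (u\cdot v)\cdot w=u\cdot w,\qquad
  u\cdot(v\cdot w)=u\cdot w,\label{eq:d2}\\
  f(u_1,\dots,u_m)\cdot f(v_1,\dots,v_m)=f(u_1\cdot v_1,\dots,u_m\cdot v_m)
  \quad\text{for every symbol $f$, including $\sw$.}\label{eq:d3}
\end{gather}
A model of $\forall\bar x\,\varphi$ equipped with the switching operation satisfies
$\Delta$, because for fixed $x,y$ the operation $\cdot$ is a projection. This proves
(1).

For (2), recall that every finite algebra is a product of directly indecomposable
algebras with at least two elements each. The factors are quotients, so they
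inherit $\Delta$. It therefore suffices to show that such an indecomposable model
$A$ of $\Delta$ is basic.

Fix $x,y\in A$. Let $u\sim v$ mean that $u\cdot w=v\cdot w$ for all $w$, and let
$u\sim'v$ mean that $w\cdot u=w\cdot v$ for all $w$. These are equivalence
relations. By~\eqref{eq:d2},
\[
  u\sim v\iff u\cdot v=v,\qquad\qquad u\sim'v\iff u\cdot v=u .
\]
So they are congruences by~\eqref{eq:d3}, and their intersection is equality. Also,
$u\sim u\cdot v\sim'v$ for all $u,v$. Hence $A\cong A/{\sim}\times A/{\sim'}$, and
one of the two congruences relates all pairs. This means that $\cdot$ is a
projection.

By~\eqref{eq:d1}, it is the first projection if $x=y$. If $x\ne y$, then
$x\cdot y=y\neq x$, so it is the second. Thus $\sw$ is the switching operation. Since
$A$ has at least two elements, $\sw(\zero,\one,u,v)=v$ gives $\zero\ne\one$. Finally,
$\tau_\varphi=\one$ gives $\forall\bar x\,\varphi$, so the reduct of $A$ is in $\CC$.
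\end{proof}

\subsection{Section~\ref{sec:twins}, disjoint statements: omitted proof}
\label{app:twins}

\begin{proof}[Proof of Lemma~\ref{lem:twins}]
For relations, read ``conditional distribution'' below as ``set of possible
values''.

\emph{Closure under splitting.} It suffices to split one variable $V$ of a witness,
and to check a disjoint statement $X\ci Y\mid Z$. If $V\in X$, then the new $X$ is
obtained from the old one using fresh randomness, so it remains independent of $Y$
given $Z$. The case $V\in Y$ is symmetric. If $V\in Z$, the conditional distribution
of $XY$ given the new $Z$ equals that given the old $Z$. Otherwise the statement is
unaffected.

\emph{Splittings have witnesses.} Given a state satisfying $\Sigma$, make all three
twins of each $V$ equal to $V$. The result satisfies $\Sigma^\tw$. So
$\sem{\Sigma^\tw}$ contains $\sem{\Sigma}$, and hence all its splittings.

\emph{Witnesses give splittings.} Take a state satisfying $\Sigma^\tw$, and fix $V$.
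For $a\ne b$, form the bipartite graph that joins the values of $V^a$ and $V^b$
occurring in a common row. Let $C_{ab}$ be the connected component containing the
current row's edge. It is a function of $V^a$ and also of $V^b$, and any quantity
that is a function of each of these two variables is a function of $C_{ab}$.

Let $c$ be the third index. The twin statements imply $V^a\ci V^b\mid V^c$. So the
pairs $(V^a,V^b)$ occurring with a given value of $V^c$ form a rectangle, and lie in
one component. Thus $C_{ab}$ is a function of $V^c$ as well as of $V^a$, and
therefore of $C_{ac}$. By symmetry, the three variables $C_{12},C_{13},C_{23}$
determine one another. Call any one of them $V^*$.

By the twin statements, the conditional distribution of $V^a$ given all other
variables is a function of $V^b$, and also a function of $V^c$. So it is a function
of $V^*$. Moreover, every starred variable is a function of the variables other
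than $V^a$. For distributions, the chain rule now shows that, given all starred
variables, the twins are mutually independent, and the distribution of $V^a$
depends only on $V^*$. For relations, we can change the twins one at a time, so all
combinations of values compatible with the starred row occur. In particular, the
state of $(X^1_1,\dots,X^1_n)$ is a splitting of the state of
$(X_1^*,\dots,X_n^*)$.

It remains to check that the starred variables satisfy each $X\ci Y\mid Z$ in
$\Sigma$. We have $X^1\ci Y^2\mid Z^3$, and $X^*,Y^*$ are functions of $X^1,Y^2$
respectively. So $X^*\ci Y^*\mid Z^3$. By the previous paragraph, the conditional
distribution of the starred variables given $Z^3$ equals their conditional
distribution given $Z^*$. Hence $X^*\ci Y^*\mid Z^*$. In $\DD_F$, all marginal and
conditional probabilities used here lie in $F$.
\end{proof}

\end{document}
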